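\documentclass[11pt]{article}
\usepackage{fullpage,amsmath,amssymb,amsthm,booktabs,tikz}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{claim}[theorem]{Claim}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newcommand{\TG}{\boldsymbol{G}}
\newcommand{\TE}{\boldsymbol{E}}
\newcommand{\C}{\mathcal{C}}
\newcommand{\TS}{\textnormal{\textsc{Temporal $(s,z)$-Separation}}}
\newcommand{\STS}{\textnormal{\textsc{Strict Temporal $(s,z)$-Separation}}}
\newcommand{\LBS}{\textnormal{\textsc{Length-Bounded $(s,z)$-Separation}}}
\newcommand{\NEST}{\textnormal{\textsc{Nested Paths}}}
\newcommand{\problemdef}[3]{\begin{center}\begin{minipage}{0.93\textwidth}
#1\\ \textbf{Input:} #2\\ \textbf{Question:} #3\end{minipage}\end{center}}

\title{The Complexity of Temporal Separation\\ on Minor-Closed Graph Classes}
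\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A temporal separator is a vertex set that meets every time-respecting path between two terminals. Zschoche, Fluschnik, Molter, and Niedermeier showed that on planar graphs with a constant number~$\tau$ of time steps, a minimum separator for strict paths can be found in quasi-linear time. They asked whether this also holds for non-strict paths. We give a negative answer under standard assumptions: the non-strict problem on planar graphs, parameterized by~$\tau$, is $\mathsf{W}[i]$-hard for every~$i$. More generally, we determine for both path models and for every minor-closed class of underlying graphs whether the problem is fixed-parameter tractable in~$\tau$. The non-strict problem is tractable exactly if the class omits a planar graph. The strict problem is tractable exactly if the class omits a graph that can be made planar by deleting two vertices. On all other classes it is $\mathsf{NP}$-complete for five time steps. The same dichotomy holds for length-bounded separators in static graphs.
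\end{abstract}

\section{Introduction}

In a timetable or a contact network, a link can be used only at certain times. This changes the nature of basic connectivity questions. Minimum vertex separators, which are easy to compute in static graphs, become $\mathsf{NP}$-hard to find~\cite{KKK}. One therefore wants to know which restrictions on the network make them computable again. We combine two of the most natural ones: few time steps and an excluded minor.

\begin{definition}[Temporal graph]
A \emph{temporal graph} is a triple $\TG=(V,\TE,\tau)$ with $\TE\subseteq\binom V2\times\{1,\dots,\tau\}$. If $(e,t)\in\TE$, then $e$ has \emph{label}~$t$. The \emph{underlying graph} has vertex set~$V$ and contains the edges that have at least one label.
\end{definition}

\subparagraph{Two path models.}
A \emph{temporal path} is a path of the underlying graph with one label chosen for each edge, such that the labels do not decrease along the path. It is \emph{strict} if they increase. A \emph{(strict) temporal $(s,z)$-separator} is a subset of $V\setminus\{s,z\}$ that meets every (strict) temporal path from $s$ to~$z$.

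\problemdef{\textsc{(Strict) Temporal $(s,z)$-Separation}}
{A temporal graph $\TG$, distinct vertices $s$ and $z$, and an integer $k$.}
{Is there a (strict) temporal $(s,z)$-separator with at most $k$ vertices?}

Zschoche et al.~\cite{ZFMN} proved the non-strict problem $\mathsf{NP}$-complete for $\tau\ge2$ and the strict problem for $\tau\ge5$. If $\tau$ is unbounded, both are $\mathsf{NP}$-complete on planar underlying graphs. For planar graphs and constant~$\tau$, they solved the strict problem in $O(|\TE|\log|\TE|)$ time and asked whether the non-strict problem has a similar algorithm.

\subparagraph{Main results.}
We answer this question as part of a classification of all minor-closed classes; see Table~\ref{tab}. A problem \emph{on} a class~$\C$ is its restriction to underlying graphs in~$\C$. A graph is \emph{2-apex} if deleting at most two vertices makes it planar. We write $n=|V|+|\TE|$.

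\begin{theorem}\label{thm:nonstrict}
Let $\C$ be a minor-closed class. If $\C$ omits a planar graph, then \TS{} on~$\C$ is solvable in $(\tau+3)^{O(1)}\cdot n$ time. Otherwise it is $\mathsf{W}[i]$-hard for every~$i$ when parameterized by~$\tau$.
\end{theorem}

\begin{theorem}\label{thm:strict}
Let $\C$ be a minor-closed class. If $\C$ omits a 2-apex graph, then \STS{} on~$\C$ is solvable in $f(\tau)\cdot n+O(n\log n)$ time for a computable function~$f$. Otherwise it is $\mathsf{NP}$-complete for every $\tau\ge5$.
\end{theorem}

Theorem~\ref{thm:nonstrict} excludes much more than quasi-linear time. Suppose that the planar non-strict problem could be solved in $O(n^c)$ time for each fixed~$\tau$, with $c$ independent of~$\tau$. Then cliques of each fixed size could be found in polynomial time with an exponent independent of their size.

\begin{table}[t]
\centering
\caption{Complexity on a minor-closed class $\C$ with parameter $\tau$. The first row is standard dynamic programming, known for non-strict paths from~\cite{FMNRZ}.}
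\label{tab}
\smallskip
\begin{tabular}{@{}lll@{}}
\toprule
The class $\C$ & Strict & Non-strict\\
\midrule
omits a planar graph & polynomial & polynomial\\
contains all planar graphs, omits a 2-apex graph & $\mathsf{FPT}$ & $\mathsf{W}[i]$-hard for all $i$\\
contains all 2-apex graphs & $\mathsf{NP}$-c.\ for $\tau=5$ & $\mathsf{NP}$-c.\ for $\tau=2$\\
\bottomrule
\end{tabular}
\end{table}

\subparagraph{Technical contributions.}
By planar duality, a non-strict separator is a family of $\tau$ nested curves, and an edge shared by several curves is paid for only once. One would like to store a value in the route that a curve takes. The obstacle is that a curve can change routes wherever two routes cross. We show that a \emph{pair} of consecutive curves does not have this freedom: in a small planar crossover, turning forces the pair to pay more than going straight. Each pair can then carry a value through arbitrary permutations, and the nesting condition compares the values of neighboring pairs.

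For the strict model, we characterize the minor-closed classes in which the union of all short paths between two terminals has bounded treewidth. This is a two-terminal counterpart of Eppstein's theorem~\cite{Epp} that diameter bounds treewidth exactly in the classes that omit a (1-)apex graph.

\subparagraph{Related work.}
Temporal separation goes back to Kempe, Kleinberg, and Kumar~\cite{KKK}. It has been studied on various restricted classes~\cite{FMNRZ,MMNR} and with deadlines~\cite{HKP,DL}. The closest algorithms to ours are the planar one of~\cite{ZFMN} and Kolman's algorithm for length-bounded cuts on graphs of bounded genus~\cite{Kol}. Both pass to a subgraph of bounded radius, an argument that fails for apex graphs by~\cite{Epp}.

It is a known principle of graph minor theory that excluding a 2-apex graph leaves room for only one essential apex vertex; see Giannopoulou and Thilikos~\cite{GT} and Dvo\v r\'ak and Thomas~\cite{DT}. Our treewidth bound is an instance of this principle, for which we give a direct proof from the grid minor theorem.

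Tiling problems are the usual source of planar lower bounds, following Marx~\cite{Marx}. They have been applied to network design with shared edges in~\cite{CFHM,HJM}. In our setting the curves may not cross, and the tiling may have unboundedly many columns. We take from~\cite{ZFMN} the idea of replacing undeletable vertices by grids. The reductions in Section~\ref{sec:apex} are planar versions of those in~\cite{Baier,ZFMN}.

\section{Preliminaries}

We write $[m]=\{1,\dots,m\}$.

\smallskip\noindent\emph{Static graphs.}
The length of a path is its number of edges. We use the grid minor theorem~\cite{RS}: for every grid there is a computable number~$w$ such that all graphs of treewidth greater than~$w$ contain that grid as a minor. Every planar graph is a minor of a grid. Hence a minor-closed class that omits a planar graph has bounded treewidth.

\LBS{} asks whether at most $k$ vertices other than $s$ and~$z$ meet all $(s,z)$-paths of length at most~$\ell$. Giving every edge all labels in~$[\ell]$ turns it into \STS{} with $\tau=\ell$ and the same underlying graph.

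\smallskip\noindent\emph{Temporal graphs.}
Temporal walks are defined like temporal paths but may repeat vertices. Every (strict) temporal walk contains a (strict) temporal path with the same ends. The next lemma is standard; the non-strict case appears in~\cite{FMNRZ}.

\begin{lemma}\label{lem:dp}
If the underlying graph has treewidth~$w$, then both separation problems are solvable in $g(w)\cdot(\tau+3)^{w+O(1)}\cdot n$ time for a computable function~$g$.
\end{lemma}

\begin{proof}
Consider maps $a\colon V\to\{0,\dots,\tau,\infty,\bot\}$ with $a(s)=0$ and $a(z)=\infty$. For every $(\{u,v\},t)\in\TE$ with $a(u),a(v)\neq\bot$, and for both orders of $u$ and~$v$, we require
\[
a(u)\le t\Rightarrow a(v)\le t\quad\text{(non-strict)},\qquad
a(u)<t\Rightarrow a(v)\le t\quad\text{(strict)}.
\]
For such a map, $a^{-1}(\bot)$ is a separator, by induction along a path. Conversely, a separator~$S$ gives such a map: assign $\bot$ to~$S$, and assign to every other vertex its earliest arrival time in $\TG-S$. So we have to minimize the number of values~$\bot$ subject to one binary constraint per edge. This is done by dynamic programming over a tree decomposition, which can be computed in $g(w)\cdot n$ time~\cite{Bod}.
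\end{proof}

\section{On Non-Strict Separators in Planar Graphs}

This section proves the lower bound of Theorem~\ref{thm:nonstrict}.

\begin{theorem}\label{thm:planar}
\TS{} on planar graphs, parameterized by~$\tau$, is $\mathsf{W}[i]$-hard for every~$i$.
\end{theorem}

We first describe the problem in the dual graph and then prove that the dual problem is hard.

\subsection{Separators as Nested Paths}

Let $N$ be a connected plane graph with distinct vertices $L$ and~$R$ on its outer face. Let $N^+$ be obtained by drawing an additional edge $LR$ in that face, and let $f_s$ and~$f_z$ be the two faces incident with~$LR$. For an $(L,R)$-path~$P$ in~$N$, the cycle $P+LR$ separates $f_s$ from~$f_z$. We write $\operatorname{below}(P)$ for the set of faces of~$N^+$ on the side of~$f_s$.

Each edge $e$ of~$N$ has a positive integer \emph{price} $c(e)$ and a set $F(e)\subseteq[\tau]$ of times at which it is free. A set $B\subseteq E(N)$ is \emph{feasible} if there are $(L,R)$-paths $P_1,\dots,P_\tau$ in~$N$ such that
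\begin{enumerate}
\item[(i)] every edge $e$ of~$P_t$ satisfies $e\in B$ or $t\in F(e)$, and
\item[(ii)] $\operatorname{below}(P_1)\subseteq\dots\subseteq\operatorname{below}(P_\tau)$.
\end{enumerate}

\problemdef{\NEST}
{$N,L,R,\tau,c,F$ as above and a budget~$K$, with all numbers in unary.}
{Is there a feasible set $B$ with $c(B)\le K$?}

\begin{lemma}\label{lem:dual}
There is a polynomial-time reduction from \NEST{} to \TS{} on planar graphs that preserves~$\tau$.
\end{lemma}

\begin{proof}
Let $D^+$ be the plane dual of~$N^+$. Obtain $D$ from it by removing the loops and the edge dual to~$LR$. Give each edge $e^*$ of~$D$ the labels $[\tau]\setminus F(e)$. For $B\subseteq E(N)$, let $B^*$ be the set of dual edges.

\begin{claim}\label{cl:dual}
A set $B$ is feasible if and only if $D-B^*$ has no temporal walk from $f_s$ to~$f_z$.
\end{claim}

\begin{proof}[Proof of the claim]
Let $B$ be feasible. An edge of~$D$ with exactly one end in $\operatorname{below}(P_t)$ is dual to an edge of~$P_t$. By~(i), it belongs to~$B^*$ or lacks the label~$t$. By~(ii) and induction, every temporal walk in $D-B^*$ that starts at~$f_s$ and has last label~$t$ ends in $\operatorname{below}(P_t)$. So it does not end at~$f_z$.

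Conversely, suppose that there is no such walk. Let $X_t$ consist of $f_s$ and all faces that it reaches in $D-B^*$ by temporal walks with labels at most~$t$. Let $Z_t$ be the vertex set of the component of $D^+-X_t$ that contains~$f_z$. The set $X_t$ is connected in~$D^+$, and every component of $D^+-X_t$ has a neighbor in it. Hence both $Z_t$ and its complement are connected.

The edges between them therefore form a minimal cut of~$D^+$, and this cut contains the edge dual to~$LR$. By planar duality it corresponds to a cycle $P_t+LR$, where $\operatorname{below}(P_t)$ is the complement of~$Z_t$. The sets $X_t$ increase with~$t$, so (ii) holds. For an edge $e$ of~$P_t$, the edge $e^*$ joins $X_t$ to~$Z_t$. If $e\notin B$ and $t\notin F(e)$, then $e^*$ would extend a walk into~$Z_t$ at time~$t$. This proves~(i).
\end{proof}

\noindent\emph{Construction.}
Replace each edge $e^*$ of~$D$ by $c(e)$ parallel \emph{copies} with the same labels. Then replace each vertex incident with $d$ copies by a grid with $K+1$ rows and $d$~columns, whose edges have all labels. Attach the copies in their cyclic order to the top row, one to each column. Add a vertex~$s$ adjacent to the whole bottom row of the grid of~$f_s$, and likewise a vertex~$z$ for~$f_z$; these edges also have all labels. Copies without labels are left out. The underlying graph is simple and planar. Set $k=K$.

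\smallskip\noindent\emph{Correctness.}
$\Rightarrow$: Let $B$ be feasible with $c(B)\le K$. Delete one endpoint of every copy of every edge in~$B^*$. These are at most $K$ vertices. A remaining temporal $(s,z)$-path would project to a temporal walk from $f_s$ to~$f_z$ in $D-B^*$, contradicting Claim~\ref{cl:dual}.

$\Leftarrow$: Let $S$ be a separator with $|S|\le K$. Call a copy \emph{hit} if $S$ meets one of the two columns to which it is attached. At most $K$ copies are hit. Let $B$ consist of the edges $e$ such that $e^*$ is in~$D$ and all its copies are hit. Then $c(B)\le K$.

Every grid has a row that avoids~$S$, and this row joins all columns of the grid that avoid~$S$ at every time step. Hence a temporal walk from $f_s$ to~$f_z$ in $D-B^*$ would lift, through copies that are not hit, to a temporal $(s,z)$-walk avoiding~$S$. So $B$ is feasible by Claim~\ref{cl:dual}.
\end{proof}

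\subsection{Hardness of Nested Paths}

\problemdef{\textsc{Strip Tiling}}
{Nonempty sets $T_{i,j}$ of tiles for $i\in[r]$ and $j\in[h]$. Each tile has four integer colors, called north, south, east, and west.}
{Are there tiles $x_{i,j}\in T_{i,j}$ with $\operatorname{north}(x_{i,j})=\operatorname{south}(x_{i+1,j})$ whenever $i<r$, and $\operatorname{east}(x_{i,j})=\operatorname{west}(x_{i,j+1})$ whenever $j<h$?}

Bodlaender and Szil\'agyi~\cite{BS} proved that binary constraint satisfaction on $r\times h$ grids is $\mathsf{XNLP}$-complete with parameter~$r$. This implies $\mathsf{W}[i]$-hardness for every~$i$~\cite{BGNS}.

That problem reduces directly to \textsc{Strip Tiling}. For the variable at $(i,j)$, create a tile for every triple $(a,b,c)$, where $a$ is a value of this variable and $b,c$ are compatible values of the variables at $(i+1,j)$ and $(i,j+1)$. Use a dummy value for a missing neighbor. The tile has south and west color~$a$, north color~$b$, and east color~$c$. If some position gets no tile, the instance is a no-instance.

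Theorem~\ref{thm:planar} thus follows from Lemma~\ref{lem:dual} and the next lemma.

\begin{lemma}\label{lem:tiling}
There is a polynomial-time reduction from \textsc{Strip Tiling} to \NEST{} with $\tau=2r$.
\end{lemma}

\begin{proof}
\emph{Construction.}
We draw $N$ in $r$ disjoint horizontal \emph{bands}, numbered from bottom to top. Band~$i$ is meant for the paths $P_{2i-1}$ and~$P_{2i}$. A \emph{toll} is an edge with $F(e)=\emptyset$ and a stated price. All other edges have price $K+1$. A \emph{free edge} of band~$i$ has $F(e)=\{2i-1,2i\}$. The numbers $K$ and~$M$ are fixed below.

The graph is a sequence of \emph{stages} from left to right. On each vertical line that bounds a stage there is a current column~$j$ of the tiling, and band~$i$ has one vertex, called a \emph{port}, for each tile of~$T_{i,j}$. The bottom-to-top order of these tiles may change from line to line. There are four kinds of stages. In a band that a stage does not mention, horizontal free edges join the two ports of each tile.

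\begin{description}
\item[Barrier.] In every band, the two ports of each tile are joined by a horizontal toll of price~$M$.

\item[Swap.] Two consecutive tiles of one band~$i$ change places. Let $u_1,u_2$ be the lower and upper left ports involved, and let $v_1,v_2$ be the lower and upper right ports. Thus $u_1$ and~$v_2$ belong to one tile, and $u_2$ and~$v_1$ to the other. Add vertices $a,b,p,q$ and the following edges, drawn as in Figure~\ref{fig}:
\begin{itemize}
\item free edges $u_1a$ and~$bv_2$, and a toll $ab$ of price~$2$;
\item tolls $u_2p$ and~$qv_1$ of price~$1$;
\item edges $pa$ and~$aq$ with $F=\{2i-1\}$, and edges $pb$ and~$bq$ with $F=\{2i\}$.
\end{itemize}
The two ports of every other tile of band~$i$ are joined by a horizontal toll of price~$2$.

\item[Comparison.] This stage concerns bands $i$ and~$i+1$ and a sign $\varepsilon\in\{1,-1\}$. The \emph{key} of a tile is $\varepsilon$ times its north color in band~$i$, and $\varepsilon$ times its south color in band~$i+1$. Both bands must be sorted by nondecreasing key from bottom to top.

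Merge the two sorted lists, placing band~$i$ lower in case of ties. In this order, put one point for each tile on the vertical line through the middle of the stage, within the height range of the two bands. The \emph{lane} of a tile runs straight from its left port to its point and from there straight to its right port, which has the same height as the left port. Lanes of the same band are disjoint. Every crossing of two lanes becomes a vertex. All edges of a lane are free edges of the band of its tile.

\item[Transition.] This stage changes the current column from $j$ to~$j+1$. In every band, the left ports must be sorted by east color, and we sort the new right ports by west color. For each band and each color occurring there, add a vertex. Join it by free edges to the left ports with this east color and to the right ports with this west color. Because of the sorting, no crossings are needed.
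\end{description}

\begin{figure}[t]
\centering
\begin{tikzpicture}[xscale=1.15,yscale=0.7,
 v/.style={circle,fill,inner sep=1.6pt}]
\node[v,label=left:$u_1$] (u1) at (0,0) {};
\node[v,label=left:$u_2$] (u2) at (0,5) {};
\node[v,label=right:$v_1$] (v1) at (5,0) {};
\node[v,label=right:$v_2$] (v2) at (5,5) {};
\node[v,label=below left:$p$] (p) at (1,4) {};
\node[v,label=below left:$q$] (q) at (4,1) {};
\node[v,label=below:$a$] (a) at (2,2) {};
\node[v,label=above:$b$] (b) at (3,3) {};
\draw (u1)--(a) (b)--(v2);
\draw[ultra thick] (a)--node[below right]{$2$}(b);
\draw[ultra thick] (u2)--node[above right]{$1$}(p);
\draw[ultra thick] (q)--node[above right]{$1$}(v1);
\draw[dashed] (p)--(a) (a)--(q);
\draw[dotted,thick] (p)--(b) (b)--(q);
\end{tikzpicture}
\caption{The crossover in band~$i$. Thick edges are tolls, shown with their prices. Thin solid edges are free at both times of the band, dashed edges only at time $2i-1$, and dotted edges only at time~$2i$.}
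\label{fig}
\end{figure}

For $j=1,\dots,h$ we proceed as follows. For each $i\in[r-1]$ and each sign, we sort bands $i$ and~$i+1$ by swaps and append the comparison. If $j<h$, we then sort all bands by east color and append a transition. Finally, we insert a barrier at the beginning, at the end, and between any two consecutive stages. Let $\sigma$ be the number of swaps and $\beta$ the number of barriers. Both are polynomial in the input size. Set
\[
M=2\sigma+1,\qquad K=r\beta M+2\sigma .
\]

Join a vertex~$L$ on the far left to all first ports, and a vertex~$R$ on the far right to all last ports, by free edges of the respective bands. The edge $LR$ runs horizontally through the point at infinity, with $f_s$ below it and $f_z$ above it. If $N$ is disconnected, add edges inside faces to connect it. They have price $K+1$ and $F=\emptyset$, so no solution uses them.

\smallskip\noindent\emph{Correctness.}
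$\Rightarrow$: Given a tiling, let $P_{2i-1}$ and~$P_{2i}$ run through the ports of $x_{i,1},\dots,x_{i,h}$. They can pass the transitions because the east and west colors agree. In a crossover entered at~$u_1$, both take $u_1abv_2$. In a crossover entered at~$u_2$, the path $P_{2i-1}$ takes $u_2paqv_1$ and $P_{2i}$ takes $u_2pbqv_1$. Let $B$ be the set of tolls used. Each barrier contributes $rM$ and each swap contributes~$2$, so $c(B)=K$ and (i) holds.

All paths run monotonically from left to right, and $P_{2i-1}$ is nowhere above~$P_{2i}$. In a comparison of bands $i$ and~$i+1$, the two chosen tiles have equal keys. So $P_{2i}$ is below $P_{2i+1}$ at the left end, in the middle, and at the right end of the stage, and hence throughout. Everywhere else this follows from the order of the bands. Thus (ii) holds.

\smallskip
$\Leftarrow$: Let $B$ be feasible with $c(B)\le K$, and let $P_1,\dots,P_{2r}$ be the paths. No edge of price $K+1$ is in~$B$. Edges of different bands meet only at $L$, at~$R$, and at crossings of lanes, and no toll is incident with these vertices. Therefore $P_{2i-1}$ and~$P_{2i}$ use only edges of band~$i$.

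It follows that $B$ contains a toll in each band of each barrier. It contains exactly one, since $(r\beta+1)M>K$. Both paths of a band must cross each barrier through this toll, and so they cross it exactly once. Hence they traverse the stages in order, and in every stage they have the same entry port and the same exit port.

Consider a swap in band~$i$. If the two paths do not enter the crossover, they use a toll of price~$2$ and keep their tile. Otherwise, note that $P_{2i-1}$ can reach~$b$ from the left only through~$ab$, and that $P_{2i}$ can continue from~$a$ only through~$ab$. This gives four cases.
\begin{center}
\begin{tabular}{@{}llll@{}}
\toprule
Entry, exit & Tolls that must be in $B$ & Price & Tile\\
\midrule
$u_1,v_2$ & $ab$ & $2$ & kept\\
$u_2,v_1$ & $u_2p$ and $qv_1$ & $2$ & kept\\
$u_1,v_1$ & $ab$ (for $P_{2i}$) and $qv_1$ & $3$ & changed\\
$u_2,v_2$ & $u_2p$ and $ab$ (for $P_{2i-1}$) & $3$ & changed\\
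\bottomrule
\end{tabular}
\end{center}
After the barriers, a budget of only $2\sigma$ is left for the $\sigma$ swaps. So every swap keeps the tile. The same is true of barriers, and of comparisons because the lanes of a band are disjoint. Thus, while the current column is~$j$, both paths of band~$i$ follow a single tile $x_{i,j}\in T_{i,j}$. The transitions force $\operatorname{east}(x_{i,j})=\operatorname{west}(x_{i,j+1})$.

Finally, consider a comparison of bands $i$ and~$i+1$ in column~$j$. Each of $P_{2i}$ and~$P_{2i+1}$ meets the middle line exactly once, at the point of its tile. If the point of $x_{i,j}$ were higher than that of~$x_{i+1,j}$, then a face meeting the line between them would lie in $\operatorname{below}(P_{2i})\setminus\operatorname{below}(P_{2i+1})$, contradicting~(ii). Hence
\[
\varepsilon\cdot\operatorname{north}(x_{i,j})\le\varepsilon\cdot\operatorname{south}(x_{i+1,j}).
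\]
Both signs occur, so the two colors are equal and the tiles form a tiling.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:nonstrict}]
If $\C$ omits a planar graph, then it has bounded treewidth and Lemma~\ref{lem:dp} applies. Otherwise Theorem~\ref{thm:planar} applies.
\end{proof}

\section{On Strict Separators in Graphs Excluding a 2-Apex Minor}

A strict temporal path has length at most~$\tau$, so only the vertices on short $(s,z)$-paths matter. Call a graph \emph{$\ell$-covered} if it has distinct vertices $s$ and~$z$ such that every vertex lies on an $(s,z)$-path of length at most~$\ell$. It is essential to use paths here. Short $(s,z)$-\emph{walks} can cover a large grid by passing twice through a single apex vertex.

\subsection{The Treewidth of a Union of Short Paths}

\begin{theorem}\label{thm:tw}
A minor-closed class $\C$ omits a 2-apex graph if and only if there is a function~$w$ such that every $\ell$-covered graph in~$\C$ has treewidth at most~$w(\ell)$. In this case $w$ can be chosen computable.
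\end{theorem}

\begin{proof}
Let $A_g$ consist of the $g\times g$ grid and two further vertices, each adjacent to all grid vertices. This graph is 2-apex and 2-covered, and its treewidth grows with~$g$. So no function~$w$ exists if $\C$ contains all 2-apex graphs.

Every 2-apex graph is a minor of some~$A_g$; an edge between the two apices is obtained by contracting a spare grid vertex into one of them. It therefore suffices to prove that every $\ell$-covered graph~$G$ of sufficiently large treewidth has $A_g$ as a minor. Put
\[
\lambda=\ell+1,\quad m=g^2,\quad m'=\lambda+\lambda^2(2\lambda+1)m,\quad
J=(\lambda+1)!\,(m')^{\lambda+1},\quad b=m\lambda+g.
\]
By the grid minor theorem, we may assume that $G$ has a grid minor with $3b$ rows and $bJ$ columns. We call its branch sets \emph{cells}. Split the middle $b$ rows into $J$ consecutive $b\times b$ \emph{blocks}, and let $W_i$ be the union of the cells of block~$i$. The sets $W_i$ are disjoint and connected. For each~$i$, choose a vertex $v_i\in W_i$ and an $(s,z)$-path~$P_i$ through~$v_i$ with at most $\lambda$ vertices.

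\smallskip\noindent\emph{Finding the two apices.}
The sunflower lemma~\cite{ER} says that among more than $d!\,(m'-1)^d$ distinct sets of size~$d$, there are $m'$ whose pairwise intersections are all equal. Pad each $V(P_i)$ with private dummy elements to size $\lambda+1$. We obtain $m'$ indices and a set~$Y$ with $V(P_i)\cap V(P_j)=Y$ for any two of them. Note that $s,z\in Y$ and $|Y|\le\lambda$. We thin out these indices in three steps.

First, discard the at most $\lambda$ indices with $W_i\cap Y\neq\emptyset$. For each remaining~$i$, let $Q_i$ be the vertex set of the component of $P_i-Y$ that contains~$v_i$. The sets $Q_i$ are disjoint, and each has two distinct neighbors on~$P_i$, both in~$Y$.

Second, keep at least a $1/\lambda^2$ fraction of the indices for which these two neighbors are the same vertices $x$ and~$y$. At least $(2\lambda+1)m$ indices remain.

Third, draw an arc from $i$ to $j\ne i$ if $Q_i$ meets~$W_j$. All out-degrees are at most~$\lambda$, so the underlying undirected graph is $2\lambda$-degenerate and has an independent set of size~$m$. Keep these indices, and renumber them $1,\dots,m$ from left to right.

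The sets $U_i=W_i\cup Q_i$ for $i\in[m]$ are now pairwise disjoint and connected. They avoid $x$ and~$y$, and each is adjacent to both.

\smallskip\noindent\emph{Finding the grid.}
It remains to join the sets $U_i$ in a grid pattern. Number the vertices of the $g\times g$ grid row by row, reversing the direction after each row. Its edges are then the pairs $\{i,i+1\}$ for $i<m$, and the pairs
\[
\{\rho g+1-d,\ \rho g+d\}\qquad(\rho\in[g-1],\ 2\le d\le g).
\]
Call a row or column of the grid minor \emph{clean} if none of its cells meets $P_1,\dots,P_m$. At most $m\lambda$ rows and at most $m\lambda$ columns are not clean. So we can choose a clean row among the middle $b$ rows, $g$ clean rows above the blocks, $g$ clean rows below them, and a clean column~$c_i$ through each selected block~$i$.

Join $U_i$ to~$U_{i+1}$ along the part of the middle clean row between the two blocks. For odd~$\rho$, join $U_{\rho g+1-d}$ to~$U_{\rho g+d}$ as follows. Leave the first block upwards along its clean column, go to the $d$-th chosen row above the blocks, follow that row, and descend along $c_{\rho g+d}$ to the second block. For even~$\rho$, do the same below the blocks.

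For fixed $\rho$, these routes are nested and hence disjoint. Different values of~$\rho$ with the same parity involve disjoint intervals of indices. So all routes are disjoint. Their cells lie outside the selected blocks and in clean rows or columns, so they avoid $x$, $y$, and all sets~$U_i$. Contracting the sets $U_i$ and the routes gives~$A_g$.
\end{proof}

\subsection{The Algorithm}

\begin{proposition}\label{prop:alg}
If a minor-closed class $\C$ omits a 2-apex graph, then \STS{} on~$\C$ is solvable in $f(\tau)\cdot n+O(n\log n)$ time for a computable function~$f$.
\end{proposition}

\begin{proof}
If $s$ and~$z$ are adjacent, there is no separator. Otherwise, let $G$ be the underlying graph, and let $U$ be the set of vertices on $(s,z)$-paths of length at most~$\tau$ in~$G$.

To compute~$U$, replace each vertex~$v$ by an arc $v^-v^+$ of length~$0$, and each edge $\{u,v\}$ by arcs $u^+v^-$ and~$v^+u^-$ of length~$1$. Add a root with arcs of length~$0$ to $s^-$ and~$z^-$. For $v\notin\{s,z\}$, the minimum total length of two arc-disjoint paths from the root to~$v^-$ equals the length of a shortest $(s,z)$-path through~$v$. The algorithm of Suurballe and Tarjan~\cite{ST} computes these values for all targets together in $O(n\log n)$ time.

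If $U$ is empty, then the empty set is a separator. Otherwise, all strict temporal $(s,z)$-paths lie in $G[U]$, so we may delete the other vertices. The graph $G[U]$ belongs to~$\C$ and is $\tau$-covered. By Theorem~\ref{thm:tw}, it has treewidth at most~$w(\tau)$. Now apply Lemma~\ref{lem:dp}.
\end{proof}

\section{Hardness on 2-Apex Graphs}\label{sec:apex}

On 2-apex graphs, both problems are hard at the same numbers of time steps as on general graphs.

\begin{proposition}\label{prop:np}
On 2-apex graphs, \LBS{} is $\mathsf{NP}$-complete for $\ell=5$, \STS{} for every $\tau\ge5$, and \TS{} for every $\tau\ge2$.
\end{proposition}

\begin{proof}
Membership in $\mathsf{NP}$ is clear. \textsc{Vertex Cover} is $\mathsf{NP}$-hard on planar graphs~\cite{GJS}, and subdividing an edge twice raises the vertex cover number by exactly one. So it is $\mathsf{NP}$-hard on the planar graphs~$H$ obtained by subdividing every edge twice. Let $C$ be the set of original vertices. For each original edge, put one new vertex into a set~$A$ and the other into a set~$B$. Then $A$, $B$, and~$C$ are independent sets. In both constructions below, deleting $s$ and~$z$ leaves a planar graph.

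\smallskip\noindent\emph{Bounded length and strict paths.}
Add $s$ adjacent to~$A$ and $z$ adjacent to~$B$. Join every $c\in C$ to~$s$ and to~$z$ by new paths of length three. An $(s,z)$-path that uses no edge of~$H$ has length six. So every vertex cover of~$H$ is a separator for $\ell=5$.

Conversely, in a separator we may replace an inner vertex of a new path by the end of that path in~$C$. Every edge of~$H$ lies on an $(s,z)$-path of length at most five that contains no other vertex of~$H$. So the resulting separator is a vertex cover. Giving all edges the labels $1,\dots,5$ proves the claim for strict paths.

\smallskip\noindent\emph{Non-strict paths.}
Start again from~$H$. Give label~$1$ to the edges of~$H$ incident with~$A$, and label~$2$ to the others. Join $s$ to~$A$ and $z$ to~$C$ with label~$1$. Join $s$ to~$C$ and $z$ to~$B$ with label~$2$. Every edge of~$H$ is the middle edge of a temporal $(s,z)$-path of length three. An $(s,z)$-path that uses no edge of~$H$ has the labels $2,1$ and is not temporal. Hence the separators are exactly the vertex covers of~$H$.

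In both models, larger values of~$\tau$ are obtained by adding unused time steps.
\end{proof}

Propositions~\ref{prop:alg} and~\ref{prop:np} prove Theorem~\ref{thm:strict}. They also give the following statement about static graphs.

\begin{corollary}
On a minor-closed class that omits a 2-apex graph, \LBS{} is fixed-parameter tractable in~$\ell$. On every other minor-closed class it is $\mathsf{NP}$-complete for $\ell=5$.
\end{corollary}

\section{Conclusion}

Assuming $\mathsf{FPT}\neq\mathsf{W}[1]$, we have identified all minor-closed classes on which temporal separation is fixed-parameter tractable in the number of time steps. For strict paths, tractability extends far beyond planar graphs. For non-strict paths, it ends at bounded treewidth.

For strict paths, the classification also settles which classes admit a polynomial-time algorithm for each fixed~$\tau$. For non-strict paths it does not: in the middle row of Table~\ref{tab}, our lower bound leaves room for running times of the form~$n^{f(\tau)}$. Our results also do not address how well minimum temporal separators can be approximated when $\tau$ is unbounded. In particular, we do not know whether a polylogarithmic ratio is possible, even on planar graphs.

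\end{document}
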